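\documentclass[12pt,a4paper]{amsart}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{ques}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SIG}{\mathbf{\Sigma}^1_2}

\begin{document}
\title{Density of distal points in Bernoulli shifts over countable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

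\maketitle

\begin{abstract}
For a countable group $G$, we prove that the distal points are dense in the Bernoulli shift $2^G$ if and only if every nontrivial normal subgroup of $G$ has a nontrivial finite-dimensional unitary representation whose character is IP$^*$-recurrent under conjugation. This is an intrinsic answer to a question of Xu and Ye. It implies that the property passes to central extensions, and that it holds for all strongly amenable groups and all nilpotent-by-polycyclic groups. We also prove that the finitely generated groups with this property form a complete $\SIG$ set, so that no Borel, analytic or coanalytic condition characterizes them.
\end{abstract}

\section{Introduction}

Throughout, $G$ is a countable discrete group with identity $e_G$, and a {\it $G$-system} is a compact metrizable space on which $G$ acts by homeomorphisms. Two points $x,y$ of a $G$-system are {\it proximal} if the orbit closure of $(x,y)$ meets the diagonal. A point is {\it distal} if no other point of its orbit closure is proximal to it. The {\it Bernoulli shift} is the space $2^G=\{0,1\}^G$ with the action $(gx)(h)=x(hg)$.

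\medskip
Furstenberg \cite{Fur} used the density of periodic points to prove that $2^{\Z}$ is disjoint from every minimal $\Z$-system, and he asked for a description of the systems with this disjointness property. His problem was studied by Huang and Ye \cite{HY} and answered in \cite{HSY,HSXY}. Along the way it was found that distal points can take the place of periodic ones: a weakly mixing $\Z$-system with dense distal points is disjoint from all minimal systems \cite{DSY,Opr}.

For an arbitrary infinite group, the disjointness of $2^G$ from all minimal systems is a theorem of Glasner, Tsankov, Weiss and Zucker \cite{GTWZ}. Xu and Ye \cite{XY} extended the theory to countable groups and proved, among other things, that a $G$-system is disjoint from all minimal systems if its finite powers are transitive and its distal points are dense. The periodic points of $2^G$ are dense exactly when $G$ is residually finite. Xu and Ye showed that for a Tarski monster even the distal points fail to be dense, and they raised the following problem.

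\begin{prob}\cite[Question (2)]{XY}\label{problem}
Determine the countably infinite groups $G$ for which the distal points are dense in $2^G$.
\end{prob}

The closest earlier work is the recent paper of Gao, Li and Li \cite{GLL}. They showed that the almost automorphic points are dense in $2^G$ if and only if $G$ is maximally almost periodic, and that the distal points are dense if and only if $G$ has an effective point-distal action. They pointed out that the latter condition is not intrinsic. In looking for an intrinsic one they obtained a necessary condition, the triviality of what they call the point-distal radical, and left its sufficiency open.

\medskip
We give a condition which is necessary and sufficient and which refers only to the group and its finite-dimensional representations. By a {\it representation} of a group $N$ we always mean a homomorphism $\rho:N\to U(d)$ with $d$ finite. If $N$ is a normal subgroup of $G$, we call $\rho$ {\it $G$-distal} if for all $n\in N$ and $\varepsilon>0$ the set
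\[
\{g\in G:\ |\tr\rho(g^{-1}ng)-\tr\rho(n)|<\varepsilon\}
\]
is an IP$^*$-set (see Section 2.1). For example, $\rho$ is $G$-distal if its character has finitely many conjugates.

\begin{thma}\label{thmA}
Let $G$ be a countable group. The distal points are dense in $2^G$ if and only if every nontrivial normal subgroup of $G$ has a nontrivial $G$-distal representation.
\end{thma}

More precisely, we determine the subgroup of $G$ that acts trivially on all point-distal systems (Theorem \ref{residual}). The necessity in Theorem \ref{thmA} is deduced from the Veech structure theorem. For the sufficiency one has to build a $G$-system out of a representation of $N$, and here the $2$-cocycle of the extension $1\to N\to G\to G/N\to 1$ stands in the way. The obstruction is a real one for representations: a character of the center need not occur in any finite-dimensional representation of $G$. The key observation is that distality of a point is decided on its orbit, which is a countable space, and that over such a space the cocycle can always be removed. The tool for this, Proposition \ref{section}, is a version of Zelenyuk's construction of local homomorphisms \cite{Zel}. It can be viewed as a one-orbit analogue of generic hyperfiniteness \cite{SWW}, and it does the job that the blueprints of \cite{GJS} do in \cite{XY}.

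\medskip
The criterion is easy to apply to large classes of groups.

\begin{thma}\label{thmB}
Let $N$ be a normal subgroup of a countable group $G$, and suppose that the distal points are dense in $2^{G/N}$. Then they are dense in $2^G$ in each of the following cases:
\begin{itemize}
\item[(1)] $N$ is contained in the FC-hypercenter of $G$, for instance $N$ is central;
\item[(2)] $N$ is finitely generated and residually finite;
\item[(3)] $N$ is residually nilpotent and $G/N$ is virtually polycyclic.
\end{itemize}
\end{thma}

By the theorem of Frisch, Tamuz and Vahidi Ferdowsi \cite{FTV}, a countable group has no nontrivial minimal proximal system exactly when it equals its FC-hypercenter. Thus (1) shows that all these groups, the {\it strongly amenable} ones, have effective point-distal actions. It also applies to the preimage of ${\rm Sp}_{2n}(\Z)$, $n\geq2$, in the universal cover of ${\rm Sp}_{2n}(\mathbb R)$. This group is finitely presented and not residually finite \cite{Del}, hence not maximally almost periodic.

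In particular, the answer to Problem \ref{problem} is positive for every countable nilpotent group. This disagrees with the introduction of \cite{GLL}, which announces a $2$-step nilpotent group with a negative answer. For that reason we give in Remark \ref{twostep} a second proof for $2$-step nilpotent groups, independent of Theorem \ref{thmA}.

\medskip
One may still hope for a purely algebraic answer, in the spirit of residual finiteness. Our last result shows that there is none. Let $\mathcal G_5$ be the compact space of marked groups on five generators, that is, of normal subgroups of the free group $\mathbb F_5$.

\begin{thma}\label{thmC}
The set of groups $G\in\mathcal G_5$ for which the distal points are dense in $2^G$ is a complete $\SIG$ set. It remains complete among the groups that are extensions of a locally finite group by $\Z$.
\end{thma}

So the set is not $\mathbf\Pi^1_2$, and in particular it is neither analytic nor coanalytic. By contrast, residual finiteness is a Borel condition. One step of the proof adapts an idea of Beleznay and Foreman \cite{BF}, who attached to a linear order a skew product that is distal exactly when the order is well-founded.

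\medskip
We close the introduction with two questions that we could not settle.

\begin{ques}
\begin{itemize}
\item[(1)] Are the distal points dense in the Bernoulli shift over the Baumslag--Solitar group $BS(2,3)$?
\item[(2)] Does Theorem \ref{thmC} hold within the class of finitely generated solvable groups?
\end{itemize}
\end{ques}

\medskip
\noindent{\bf Organization of the paper}. Section 2 collects notation and known facts. Section 3 describes $G$-distal representations dynamically. Theorem \ref{thmA} is proved in Section 4, granting Proposition \ref{section}. Theorems \ref{thmB} and \ref{thmC} are proved in Sections 5 and 6. The proof of Proposition \ref{section} is in Section 7.

\section{Preliminary}

\subsection{Subsets of groups and ultrafilters}

An {\it IP-set} in $G$ is a set of the form $\{g_{i_1}\cdots g_{i_k}: k\geq1,\ i_1<\cdots<i_k\}$, where $(g_i)$ is any sequence in $G$. An {\it IP$^*$-set} is a set that meets every IP-set. The space $\beta G$ of ultrafilters on $G$ is a semigroup under $pq=\lim_{g\to p}\lim_{h\to q}gh$. Every nonempty closed subsemigroup contains an idempotent, and a set is IP$^*$ if and only if it belongs to every idempotent (see \cite{HS}). Since a finite group has only one idempotent, every subgroup of finite index in $G$ belongs to every idempotent of $\beta G$.

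Put $F_0=\{e_G\}$, let $F_{\alpha+1}/F_\alpha$ be the subgroup of elements of $G/F_\alpha$ with finite conjugacy class, and take unions at limit ordinals. The union of all the $F_\alpha$ is the {\it FC-hypercenter} of $G$.

\subsection{Topological dynamical systems}

For a point $x$ of a $G$-system and $p\in\beta G$ we write $px=\lim_{g\to p}gx$, so that $(pq)x=p(qx)$. An {\it automorphism} of a system is a homeomorphism commuting with $G$. It then commutes with every $p\in\beta G$. A system is {\it point-distal} if it is minimal and has a distal point.

A factor map between minimal systems is semi-open, so preimages of residual sets are residual. It is {\it almost one-to-one} if some fiber is a singleton. In that case the points with singleton fiber form a residual subset of the base, and their preimages are dense.

We use the Veech structure theorem in the following form. The last assertion is the standard description of isometric extensions as quotients of group extensions; see \cite{Aus,dV}.

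\begin{thm}[Veech \cite{Veech}, Ellis \cite{Ellis}]\label{veech}
Let $(X,G)$ be point-distal. Then its distal points form a residual set, and there is an inverse system $(X_\alpha)_{\alpha\leq\eta}$ of minimal $G$-systems, with $\eta$ a countable ordinal, such that
\begin{itemize}
\item[(1)] $X_0$ is a point and $X_\eta$ is an almost one-to-one extension of $X$;
\item[(2)] $X_\lambda=\varprojlim_{\alpha<\lambda}X_\alpha$ for every limit ordinal $\lambda\leq\eta$;
\item[(3)] each map $X_{\alpha+1}\to X_\alpha$ is almost one-to-one or isometric.
\end{itemize}
In the isometric case there are a minimal extension $Z$ of $X_{\alpha+1}$ and a compact group $K$, acting freely and continuously on the right of $Z$ by automorphisms, such that $Z\to X_\alpha$ is the quotient map by $K$.
\end{thm}

\subsection{Some basic lemmas for distal points}

The first lemma is classical. We include the proof because it is used at every step.

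\begin{lem}\label{idempotent}
A point $x$ of a $G$-system is distal if and only if $px=x$ for every idempotent $p\in\beta G$.
\end{lem}
\begin{proof}
If $p$ is idempotent, then $p(px)=px$, so $px\in\overline{Gx}$ is proximal to $x$. This gives the necessity.

Conversely, suppose that all idempotents fix $x$. Taking one in a minimal left ideal, we see that $\overline{Gx}$ is minimal. Let $y\in\overline{Gx}$ be proximal to $x$. Then $I=\{q\in\beta G: qx=qy\}$ is a nonempty closed left ideal, and $Iy=\overline{Gx}$ by minimality. Hence $\{q\in I: qy=y\}$ is a nonempty closed subsemigroup. For an idempotent $v$ in it, $y=vy=vx=x$.
\end{proof}

It follows that a distal point has minimal orbit closure, and that distal points are preserved by continuous equivariant maps and by countable products.

\begin{lem}\label{twist}
Let $p\in\beta G$ be an idempotent. If $px=\kappa(x)$ for some automorphism $\kappa$ of the system, then $px=x$.
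\end{lem}
\begin{proof}
We have $\kappa(x)=p(px)=p\kappa(x)=\kappa(px)$, and $\kappa$ is injective.
\end{proof}

\begin{defn}
The {\it distal residual} $R(G)$ is the set of elements of $G$ that fix every distal point of every $G$-system.
\end{defn}

Translates of distal points are distal, so $R(G)$ is a normal subgroup. We make no use of the radical defined in \cite{GLL}. Part (2) of the next lemma is the characterization obtained in \cite{GLL}.

\begin{lem}\label{basic}
\begin{itemize}
\item[(1)] There is a distal point whose stabilizer is $R(G)$.
\item[(2)] The distal points are dense in $2^G$ if and only if $R(G)$ is trivial.
\item[(3)] If $N$ is normal in $G$ and $R(G/N)$ is trivial, then $R(G)\subset N$. Moreover, $R(G)$ lies in every subgroup of finite index.
\end{itemize}
\end{lem}
\begin{proof}
(1) For each $g\notin R(G)$ choose a distal point moved by $g$, and take the product of these points.

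(2) If the distal points are dense and $g\neq e_G$, some distal $x\in2^G$ has $x(g)\neq x(e_G)$, and then $gx\neq x$.

Conversely, let $\omega$ be a distal point with trivial stabilizer. Its orbit $\Omega=G\omega$ is countable and metrizable, hence zero-dimensional. Given a finite set $E\subset G$ and $\varphi:E\to\{0,1\}$, choose a relatively clopen set $U\subset\Omega$ with ${\bf 1}_U(g\omega)=\varphi(g)$ for $g\in E$. Define $x(g)={\bf 1}_U(g\omega)$ for all $g\in G$. For an idempotent $p$ we have $p\omega=\omega$, and so
\[
(px)(g)=\lim_{h\to p}{\bf 1}_U(gh\omega)={\bf 1}_U(g\omega)=x(g).
\]
Thus $x$ is a distal point extending $\varphi$.

(3) A $G/N$-system is a $G$-system with the same distal points, and every point of a finite $G$-set is distal.
\end{proof}

\section{Distal representations of normal subgroups}

Let $N$ be a normal subgroup of $G$. With the topology of pointwise convergence and the action
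\[
(g\rho)(n)=\rho(g^{-1}ng),
\]
the space $\Hom(N,U(d))$ is a $G$-system.

\begin{lem}\label{character}
A representation $\rho:N\to U(d)$ is $G$-distal if and only if it is a distal point of $\Hom(N,U(d))$.
\end{lem}
\begin{proof}
By definition, $\rho$ is $G$-distal if and only if $p\rho$ and $\rho$ have the same character for every idempotent $p$. This holds when $\rho$ is a distal point. Conversely, if the characters agree, then $p\rho=k\rho k^{-1}$ for some $k\in U(d)$. Conjugation by $k$ is an automorphism of $\Hom(N,U(d))$, so $p\rho=\rho$ by Lemma \ref{twist}.
\end{proof}

A {\it $G$-module} is a countable abelian group $V$ on which $G$ acts by automorphisms. Its dual $\widehat V=\Hom(V,\T)$ is a $G$-system under $(g\chi)(v)=\chi(g^{-1}v)$. The next lemma supplies the distal characters needed in Section 5.

\begin{lem}\label{module}
Let $V$ be a $G$-module which is the union of an increasing transfinite chain of submodules $V_\alpha$, with $V_0=0$ and with unions taken at limit ordinals. If all $G$-orbits in each $V_{\alpha+1}/V_\alpha$ are finite, then every point of $\widehat V$ is distal.
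\end{lem}
\begin{proof}
Let $p$ be an idempotent and $\chi\in\widehat V$. Since $p$ acts as a group endomorphism of $\widehat V$, the character $\psi=\chi^{-1}\cdot p\chi$ satisfies $p\psi=1$. Suppose $\psi\neq1$. Then there are $\alpha$ and $v\in V_{\alpha+1}$ such that $\psi$ is trivial on $V_\alpha$ and $\psi(v)\neq1$. The stabilizer of $v+V_\alpha$ has finite index, so it belongs to $p$. Hence $(p\psi)(v)=\psi(v)\neq1$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thmA}}

The following proposition is the tool that removes the cocycle. We postpone its proof to Section 7.

\begin{prop}\label{section}
Let $G$ act transitively by homeomorphisms on a countable metrizable space $\Omega$, and let $\omega\in\Omega$. Then there is a map $f:\Omega\to G$ such that
\begin{itemize}
\item[(1)] $f(\omega)=e_G$, and $f(x)\omega=x$ for every $x\in\Omega$;
\item[(2)] for every $y\in\Omega$ there is a neighborhood $U_y$ of $\omega$ with
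\[
f\big(f(y)x\big)=f(y)f(x)\qquad\text{for all }x\in U_y.
\]
\end{itemize}
\end{prop}

It yields an extension theorem for representations. The space $U(d)^G$ below carries the shift action $(hF)(g)=F(gh)$.

\begin{thm}\label{extension}
Let $N$ be a normal subgroup of $G$ which is the stabilizer of a distal point. Then every $G$-distal representation $\rho:N\to U(d)$ extends to a function $F:G\to U(d)$ that is a distal point of $U(d)^G$.
\end{thm}
\begin{proof}
Let $\omega$ be a distal point with stabilizer $N$, and give $\Omega=G\omega$ the subspace topology. As $N$ is normal, it fixes every point of $\Omega$. Take $f$ from Proposition \ref{section}, and for $g\in G$ put
\[
\bar g=f(g\omega),\qquad \nu(g)=\bar g^{-1}g\in N,\qquad F(g)=\rho(\nu(g)).
\]
For $n\in N$ we have $\bar n=e_G$, so $F$ extends $\rho$.

Fix $g\in G$, and let $h\in G$ satisfy $h\omega\in U_{g\omega}$. Since $g$ and $\bar g$ act in the same way on $\Omega$,
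\[
\overline{gh}=f(\bar g\,h\omega)=\bar g\,\bar h.
\]
Therefore $\nu(gh)=\bar h^{-1}\bar g^{-1}gh=\nu(h)\cdot h^{-1}\nu(g)h$, which gives
\begin{equation}\label{eq1}
F(gh)=F(h)\cdot(h\rho)(\nu(g)).
\end{equation}

Now let $p$ be an idempotent and put $k=\lim_{h\to p}F(h)\in U(d)$. Since $p\omega=\omega$, for each fixed $g$ the set of $h$ satisfying \eqref{eq1} belongs to $p$. Also $p\rho=\rho$, by Lemma \ref{character}. Passing to the limit along $p$ we obtain
\[
(pF)(g)=kF(g)\qquad\text{for all }g\in G.
\]
Left multiplication by $k$ is an automorphism of $U(d)^G$, so $pF=F$ by Lemma \ref{twist}. Hence $F$ is distal.
\end{proof}

In the opposite direction, representations are read off from the Veech tower.

\begin{prop}\label{necessity}
If a normal subgroup $N$ of $G$ is not contained in $R(G)$, then it has a nontrivial $G$-distal representation.
\end{prop}
\begin{proof}
Some distal point is moved by $N$. Let $X$ be its orbit closure, and let $(X_\alpha)_{\alpha\leq\eta}$ be as in Theorem \ref{veech}. There is a distal point of $X$ with only one preimage in $X_\eta$, because both conditions are residual. This preimage is distal by Lemma \ref{idempotent}. Thus every $X_\alpha$ has a distal point.

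The group $N$ acts nontrivially on $X_\eta$. By Theorem \ref{veech} (1) and (2), the first level on which it acts nontrivially is a successor, say $X_{\alpha+1}$. The map $X_{\alpha+1}\to X_\alpha$ is not almost one-to-one, for otherwise $N$ would fix a dense subset of $X_{\alpha+1}$. So it is isometric. Let $Z$ and $K$ be as in Theorem \ref{veech}, and let $z_0\in Z$ lie over a distal point of $X_\alpha$. For every idempotent $p$ we have $pz_0\in z_0K$, so $z_0$ is distal by Lemma \ref{twist}.

Since $N$ acts trivially on $Z/K$, the equation
\[
nz=z\,\theta_z(n)\qquad(n\in N,\ z\in Z)
\]
defines an element $\theta_z(n)\in K$, which depends continuously on $z$. The actions of $G$ and $K$ commute. Hence $\theta_z:N\to K$ is a homomorphism and
\[
\theta_{gz}(n)=\theta_z(g^{-1}ng).
\]
If $\theta_{z_0}$ were trivial, then $N$ would fix the dense set $Gz_0$, and so it would act trivially on $X_{\alpha+1}$. Thus $\theta_{z_0}$ is nontrivial, and by the Peter--Weyl theorem $\pi\circ\theta_{z_0}$ is nontrivial for some continuous $\pi:K\to U(d)$. The map $z\mapsto\pi\circ\theta_z$ from $Z$ to $\Hom(N,U(d))$ is continuous and equivariant. Therefore $\pi\circ\theta_{z_0}$ is a distal point, and Lemma \ref{character} applies.
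\end{proof}

We can now prove a more precise form of Theorem \ref{thmA}.

\begin{thm}\label{residual}
$R(G)$ is the largest normal subgroup of $G$ that has no nontrivial $G$-distal representation.
\end{thm}
\begin{proof}
Let $\rho$ be a $G$-distal representation of $R(G)$. By Lemma \ref{basic} (1) and Theorem \ref{extension}, it extends to a distal point $F\in U(d)^G$. Every $n\in R(G)$ fixes $F$, so
\[
\rho(n)=(nF)(e_G)=F(e_G)=1.
\]
Thus $\rho$ is trivial. By Proposition \ref{necessity}, every normal subgroup without nontrivial $G$-distal representations is contained in $R(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Theorem \ref{residual}, the condition on normal subgroups holds if and only if $R(G)$ is trivial. Now apply Lemma \ref{basic} (2).
\end{proof}

\begin{rem}
Theorem \ref{residual} computes $R(G)$ by a descending series. Put $N_0=G$, let $N_{\alpha+1}$ be the intersection of the kernels of the $G$-distal representations of $N_\alpha$, and take intersections at limit ordinals. A $G$-distal representation of $N_\alpha\supset R(G)$ restricts to one of $R(G)$, so $R(G)\subset N_\alpha$ for all $\alpha$ by induction. The last term of the series has no nontrivial $G$-distal representation, so it equals $R(G)$. Every representation of $G$ itself is $G$-distal. Hence the maximally almost periodic groups are those for which already $N_1$ is trivial.
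\end{rem}

\section{Proof of Theorem \ref{thmB}}

Write $R=R(G)$. The hypothesis and Lemma \ref{basic} give $R\subset N$. In each of the three cases we assume that $R$ is nontrivial and construct a nontrivial $G$-distal representation of $R$, which contradicts Theorem \ref{residual}.

\subsection{Kernels in the FC-hypercenter}

\begin{proof}[Proof of Theorem \ref{thmB} (1)]
Let $(F_\alpha)$ be the series of Section 2.1 and put $R_\alpha=R\cap F_\alpha$. These normal subgroups exhaust $R$, and $G$ has finite orbits in each $R_{\alpha+1}/R_\alpha$. If $R$ is abelian, then all its characters are $G$-distal by Lemma \ref{module}, and we are done.

Suppose that $R$ is not abelian. There is an $\alpha$ such that $A=R_\alpha$ is central in $R$, while some $x\in R_{\alpha+1}$ is not. The subgroup
\[
G_0=\{g\in G:\ gxg^{-1}\in xA\}
\]
has finite index in $G$, so it contains $R$ by Lemma \ref{basic} (3). Consequently $\phi(r)=[r,x]=rxr^{-1}x^{-1}$ lies in $A$ for every $r\in R$. Since $A$ is central in $R$, the map $\phi:R\to A$ is a homomorphism, and it is nontrivial by the choice of $x$. For $g\in G_0$ and $r\in R$,
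\[
\phi(g^{-1}rg)=g^{-1}[r,gxg^{-1}]g=g^{-1}\phi(r)g.
\]
Choose $\chi\in\widehat A$ with $\rho=\chi\circ\phi$ nontrivial. Then $g\rho=(g\chi)\circ\phi$ for $g\in G_0$. Every idempotent $p$ contains $G_0$, and $p\chi=\chi$ by Lemma \ref{module}. So $p\rho=\rho$, and $\rho$ is $G$-distal.
\end{proof}

\begin{rem}\label{twostep}
For a $2$-step nilpotent group $G$ one can argue directly. Let $I$ be the augmentation ideal of $\Z[G]$ and let $V=\Z[G]/I^3$. It is classical that $\{g: g-1\in I^3\}=[[G,G],G]$ (see \cite{Pas}), and this group is trivial. So $G$ acts faithfully on $V$, and hence on $\widehat V$. It acts trivially on the factors of the chain $0\subset I^2/I^3\subset I/I^3\subset V$. By Lemma \ref{module}, every point of $\widehat V$ is distal. Thus $R(G)$ is trivial, and the distal points are dense in $2^G$.
\end{rem}

\subsection{Finitely generated kernels}

\begin{proof}[Proof of Theorem \ref{thmB} (2)]
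As $N$ is finitely generated and residually finite, it has a characteristic subgroup $N'$ of finite index which does not contain $R$. The regular representation of $N/N'$ restricts to a nontrivial representation of $R$. Its $G$-orbit is finite, because $G$ acts on the finite group $N/N'$ by automorphisms. So it is $G$-distal.
\end{proof}

\subsection{Polycyclic quotients}

We use the theorem of Jategaonkar \cite{Jat} and Roseblade \cite{Ros}: if $Q$ is virtually polycyclic, then in a finitely generated $\Z[Q]$-module the submodules of finite index have zero intersection.

\begin{proof}[Proof of Theorem \ref{thmB} (3)]
If $[R,N]=R$, then $R$ lies in every term of the lower central series of $N$ and is trivial. So $V=R/[R,N]$ is a nonzero module over $\Z[G/N]$. Pick $v\neq0$ in $V$, and let $V'$ be a submodule which is maximal among those not containing $v$. Every nonzero submodule of $W=V/V'$ contains the image of $v$. By the theorem just quoted, every finitely generated submodule of $W$ is therefore finite. Thus all $G$-orbits in $W$ are finite. By Lemma \ref{module}, any nontrivial character of $W$ lifts to a nontrivial $G$-distal character of $R$.
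\end{proof}

\begin{rem}
In (3) the word ``polycyclic'' cannot be replaced by ``abelian''. Let $G=\Q\rtimes\Q^\times$. A representation $\rho$ of $\Q$ is a sum of characters, given by a point of the compact group $\widehat{\Q}^d$. Some sequence of positive integer multiples of this point tends to the identity. So the orbit closure of $\rho$ contains the trivial representation, and $\rho$ is $G$-distal only if it is trivial. By Theorem \ref{thmA}, the distal points are not dense in $2^G$.
\end{rem}

\section{Proof of Theorem \ref{thmC}}

For descriptive set theory we refer to \cite{Kec}. A subset of a Polish space is $\SIG$ if it is a projection of a coanalytic set. It is {\it complete} if, in addition, every $\SIG$ subset of $2^\N$ is its preimage under a Borel map. The proof has two parts. We first reduce the density of distal points in a subshift to Problem \ref{problem}, and then show that the question for subshifts is as hard as possible.

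\subsection{From systems to groups}

Let $X$ be a zero-dimensional $H$-system, and let $C(X,A_5)$ be the countable, locally finite group of continuous maps from $X$ to the alternating group $A_5$. Put
\[
G_X=C(X,A_5)\rtimes H,\qquad\text{where }h\varphi h^{-1}=\varphi\circ h^{-1}.
\]
For a clopen set $V\subset X$ and $k\in A_5$, let $k_V$ be the function equal to $k$ on $V$ and to the identity elsewhere. Let $N_V$ be the group of all functions supported in $V$.

\begin{prop}\label{groups}
Let $H$ be a countable residually finite group. The distal points are dense in $2^{G_X}$ if and only if they are dense in $(X,H)$.
\end{prop}
\begin{proof}
Suppose that they are dense in $X$. By Lemma \ref{basic} (3), $R(G_X)\subset C(X,A_5)$. Let $G_X$ act on $X\times A_5$ by
\[
\varphi(\xi,k)=(\xi,\varphi(\xi)k),\qquad h(\xi,k)=(h\xi,k).
\]
Right translations of $A_5$ are automorphisms of this system. So Lemma \ref{twist} shows that $(\xi,k)$ is distal whenever $\xi$ is. Hence every $\varphi\in R(G_X)$ equals the identity on a dense set, and $R(G_X)$ is trivial.

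\medskip
Conversely, suppose that the closure of the set of distal points of $X$ has nonempty complement $U$. The functions supported in $U$ form a nontrivial normal subgroup $N$ of $G_X$. By Theorem \ref{thmA} it suffices to show that $N$ has no nontrivial $G_X$-distal representation. Assume that $\rho:N\to U(d)$ is one. Let $S$ be the set of $\xi\in U$ such that $\rho$ is nontrivial on $N_V$ for every clopen $V$ with $\xi\in V\subset U$. By compactness, $\rho$ is trivial on $N_V$ whenever $V\subset U\setminus S$ is clopen. In particular, $S\neq\emptyset$.

\medskip
\noindent{\bf Claim}. $|S|\leq d$.

\medskip
Given $m$ distinct points of $S$, take disjoint clopen neighborhoods of them inside $U$. The $i$-th neighborhood contains a clopen set $V_i$ such that $\rho$ is nontrivial on the copy $\{k_{V_i}:k\in A_5\}$ of $A_5$. These copies generate a group $A_5^m$, whose normal subgroups are the subproducts. So $\rho$ is injective on it, and $U(d)$ contains $(\Z/2\Z)^m$. This forces $m\leq d$, proving the claim.

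\medskip
Let $p\in\beta H\subset\beta G_X$ be an idempotent. Suppose that some $\xi\in S$ does not belong to the finite set $pS$. Choose a clopen set $V$ with $\xi\in V\subset U\setminus pS$. The set of $h\in H$ with $V\cap hS=\emptyset$ belongs to $p$. For such $h$ and for $\varphi\in N_V$, the support of $h^{-1}\varphi h$ misses $S$, so $(h\rho)(\varphi)=1$. Then $\rho=p\rho$ is trivial on $N_V$, which contradicts $\xi\in S$.

Thus $S\subset pS$. As $p$ is idempotent, it fixes every point of $S$. So the points of $S\subset U$ are distal, contrary to the definition of $U$.
\end{proof}

\subsection{Subshifts with dense distal points}

\begin{prop}\label{subshifts}
Let $P\subset2^\N$ be a $\SIG$ set. There is a Borel family of subshifts $X_a\subset2^\Z$, $a\in2^\N$, such that $X_a$ has dense distal points if $a\in P$, and has no distal point if $a\notin P$.
\end{prop}
\begin{proof}
Here $\N=\{0,1,2,\ldots\}$. Write $P=\{a:\exists b\ (a,b)\in B\}$ with $B\subset2^\N\times2^\N$ coanalytic. After closing $B$ under changes of finitely many coordinates of $b$, we may assume that the section $B_a=\{b:(a,b)\in B\}$ is dense for $a\in P$. It is empty for $a\notin P$. The well-orders of $\N$ form a complete coanalytic set \cite{Kec}. So there is a continuous assignment of linear orders $\prec_{a,b}$ on $\N$ such that $\prec_{a,b}$ is a well-order if and only if $b\in B_a$.

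\medskip
\noindent{\bf Step 1: an action of a free group}. Let $\Xi=2^\N\times(\Z/2\Z)^\N$, with points $\xi=(b,x)$, and let $\Xi_b$ be the fiber over $b$. For $i\neq j$ in $\N$ define involutions of $\Xi$ as follows:
\begin{itemize}
\item $\sigma_i$ replaces $x_i$ by $x_i+1$;
\item $\tau_{ij}$ replaces $x_i$ by $x_i+x_j$ if $j\prec_{a,b}i$, and does nothing otherwise.
\end{itemize}
They define an action on $\Xi$ of the free group $H$ on these symbols. For each $h\in H$, the point $h\xi$ depends continuously on $(a,\xi)$. The $\sigma_i$ make every fiber $\Xi_b$ minimal.

If $b\in B_a$, two distinct points of $\Xi_b$ have a $\prec_{a,b}$-least coordinate at which they differ, and no generator changes this least coordinate. So they are not proximal.

If $b\notin B_a$, take a $\prec_{a,b}$-decreasing sequence $i_1,i_2,\ldots$. Given $\xi\in\Xi_b$, let $\xi'\in\Xi_b$ differ from $\xi$ exactly at the coordinates $i_k$. After applying $\tau_{i_1i_k}\tau_{i_2i_k}\cdots\tau_{i_{k-1}i_k}$, the two points differ only at $i_k,i_{k+1},\ldots$. So $\xi'$ is proximal to $\xi$.

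\medskip
\noindent{\bf Step 2: a cocycle over the odometer}. Let $\Z_2$ be the group of $2$-adic integers $o=\sum_jo_j2^j$, and let $O=\Z_2\setminus\Z$. Let $(h_j)_{j\geq0}$ list every element of $H$ infinitely often, and put
\[
w_m(o)=h_0^{o_0}h_1^{o_1}\cdots h_{m-1}^{o_{m-1}}.
\]
For $o\in O$ and $n\in\Z$, the digits of $o$ and $o+n$ agree from some place $m$ on. The element
\[
c(n,o)=w_m(o+n)\,w_m(o)^{-1}
\]
does not depend on the choice of such an $m$. It is locally constant in $o$, and $c(n+n',o)=c(n,o+n')c(n',o)$.

\medskip
\noindent{\bf Claim}. There is a residual set $O'\subset O$ with the following property. For all $o\in O'$, $n\in\Z$ and $h\in H$, there are integers $n_k$ converging to $n$ in $\Z_2$ with $c(n_k,o)=h$.

\medskip
Fix $h\in H$ and $m\in\N$. The set of $o\in O$ such that $c(2^j,o)=h$ for some $j\geq m$ is open in $O$. It is also dense. Indeed, prescribe the first $l\geq m$ digits of $o$, put $w=w_l(o)$, and choose $j\geq l$ with $h_j=w^{-1}hw$. If $o_l=\cdots=o_j=0$, then $c(2^j,o)=wh_jw^{-1}=h$.

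Let $O'$ be the intersection of all these sets and of their integer translates. For $o\in O'$ there are $j_k\to\infty$ with $c(2^{j_k},o+n)=h\,c(n,o)^{-1}$. Then $n_k=n+2^{j_k}$ is as claimed.

\medskip
\noindent{\bf Step 3: the subshift}. Define a homeomorphism $T$ of $O\times\Xi$ by $T(o,\xi)=(o+1,c(1,o)\xi)$. Let $v(o)$ be the $2$-adic valuation of $o$, and put
\[
\Phi(o,(b,x))=x_{v(o)},\qquad \iota(o,\xi)=\big(\Phi(T^n(o,\xi))\big)_{n\in\Z}\in2^\Z.
\]
The map $\iota$ is continuous and carries $T$ to the shift. Let $X_a$ be the closure of its image. Since $\iota$ is jointly continuous in $(a,o,\xi)$, the set of $a$ for which a given word occurs in $X_a$ is open. So the family is Borel.

\medskip
\noindent{\bf Step 4: the case $a\in P$}. Let $o\in O$, $b\in B_a$ and $\xi\in\Xi_b$, and let $p\in\beta\Z$ be an idempotent. Along $p$ we have $o+n\to o$. Hence $T^n(o,\xi)\to(o,\xi')$ along $p$, for some $\xi'\in\Xi_b$. As $p$ is idempotent and each $T^m$ is continuous,
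\[
\lim_{m\to p}T^m(o,\xi')=\lim_{m\to p}\lim_{n\to p}T^{m+n}(o,\xi)=(o,\xi').
\]
So $c(m,o)\xi$ and $c(m,o)\xi'$ have the same limit along $p$, and $\xi'=\xi$ by Step 1. Therefore $p$ fixes $\iota(o,\xi)$, and this point is distal. Since $B_a$ is dense, such points are dense in $X_a$.

\medskip
\noindent{\bf Step 5: the case $a\notin P$}. Suppose that $X_a$ has a distal point. Let $Y$ be the closure of $\{(o,\iota(o,\xi)): o\in O,\ \xi\in\Xi\}$ in $\Z_2\times2^\Z$. It is a $\Z$-system which projects onto $X_a$. All points of the odometer are distal, so $Y$ has a distal point. The orbit closure of this point is a point-distal extension of $\Z_2$. By Theorem \ref{veech} and semi-openness, it contains a distal point $(o,z)$ with $o\in O'$. Then $z$ is distal. Since $\Xi$ is compact and $\iota$ is continuous, $z=\iota(o,\xi)$ for some $\xi=(b,x)$.

By Step 1, there is $\xi'=(b,x')\neq\xi$ which is proximal to $\xi$ under $H$. Put $z'=\iota(o,\xi')$. By the Claim with $n=0$, the orbit closure of $(z,z')$ contains
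\[
\big(\iota(o,h\xi),\iota(o,h\xi')\big)\qquad\text{for every }h\in H.
\]
Hence $z'$ is proximal to $z$. Moreover $z'$ lies in the orbit closure of $z$, because $H\xi$ is dense in $\Xi_b$.

Finally, choose $i$ with $x_i\neq x'_i$, and $n\in\Z$ with $v(o+n)=i$. The Claim with $h=e_H$ gives an integer $n'$ with $v(o+n')=i$ and $c(n',o)=e_H$. Then $z(n')=x_i\neq x_i'=z'(n')$. So $z'\neq z$, which contradicts the distality of $z$.
\end{proof}

\subsection{Completeness}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $G=\mathbb F_5/L$, and identify $2^G$ with the set of points of $2^{\mathbb F_5}$ fixed by $L$. By Lemma \ref{basic} (2), the distal points are dense in $2^G$ if and only if every $w\in\mathbb F_5\setminus L$ moves some distal point $x\in2^{\mathbb F_5}$ fixed by $L$. Distality of $x$ is a coanalytic condition, since it says that every $y\in\overline{\mathbb F_5x}$ proximal to $x$ equals $x$. Hence the set in question is $\SIG$.

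Let $X\subset2^\Z$ be a subshift. We show that $G_X=C(X,A_5)\rtimes\Z$ is generated by five elements. Choose generators $r,s$ of $A_5$, and consider the generator of $\Z$ together with $r_{[0]},s_{[0]},r_{[1]},s_{[1]}$, where $[i]=\{z\in X:z(0)=i\}$. We have $[k_V,l_W]=[k,l]_{V\cap W}$, and $A_5$ is perfect. So the subgroup generated by these five elements contains $k_V$ for every $k\in A_5$ and every cylinder $V$, and it equals $G_X$.

Whether a given element of $\mathbb F_5$ is trivial in $G_X$ depends only on the words of some fixed length that occur in $X$. Thus, for the family of Proposition \ref{subshifts}, the map $a\mapsto G_{X_a}\in\mathcal G_5$ is Borel. Its values are extensions of locally finite groups by $\Z$. By Propositions \ref{groups} and \ref{subshifts}, the distal points are dense in the Bernoulli shift over $G_{X_a}$ if and only if $a\in P$.
\end{proof}

\section{Expansions along an orbit and proof of Proposition \ref{section}}

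We give each point of $\Omega$ a finite expansion in digits, in such a way that the expansion of a point near $y$ begins with that of $y$. As noted in the introduction, constructions of this kind go back to Zelenyuk \cite{Zel}.

\begin{lem}\label{expansion}
In the setting of Proposition \ref{section}, there are a finite or infinite partition of $\Omega\setminus\{\omega\}$ into clopen subsets $V_1,V_2,\ldots$ of $\Omega$, and elements $\gamma_i\in G$, such that the map
\[
D:\Omega\setminus\{\omega\}\to\Omega,\qquad D(x)=\gamma_i^{-1}x\ \text{ for }x\in V_i,
\]
takes every point to $\omega$ in finitely many steps.
\end{lem}
\begin{proof}
Being countable and metrizable, $\Omega$ has a base of clopen sets. Enumerate $\Omega\setminus\{\omega\}$ as $x_1,x_2,\ldots$. We treat these points in turn, and construct disjoint clopen sets $V_i\not\ni\omega$ and elements $\gamma_i$ satisfying
\begin{equation}\label{eq2}
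\gamma_i^{-1}V_i\cap(V_1\cup\cdots\cup V_i)=\emptyset.
\end{equation}

Suppose that $V_1,\ldots,V_k$ have been defined when we come to $x_n$, and let $W$ be their union. Starting from $x_n$, apply $D$ as long as the current point lies in $W$. By \eqref{eq2}, the indices of the sets visited increase strictly. So after at most $k$ steps we reach a point $z\notin W$.

If $z=\omega$, we pass to $x_{n+1}$. Otherwise choose $\gamma_{k+1}\in G$ with $\gamma_{k+1}\omega=z$. The points $\omega$ and $z$ are distinct and lie outside the closed set $W$. Hence there is a clopen neighborhood $U$ of $\omega$ such that $U$, $\gamma_{k+1}U$ and $W$ are pairwise disjoint. Put $V_{k+1}=\gamma_{k+1}U$. Then \eqref{eq2} holds for $i=k+1$, and $D(z)=\omega$.

In both cases $x_n$ now lies in one of the sets $V_i$ and is taken to $\omega$ by an iterate of $D$. Later stages do not affect this.
\end{proof}

\begin{proof}[Proof of Proposition \ref{section}]
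For $x\in\Omega$, let $l\geq0$ be the number of steps in which $D$ takes $x$ to $\omega$. The {\it expansion} of $x$ is the word $(i_1,\ldots,i_l)$ defined by $D^{j-1}(x)\in V_{i_j}$. Put
\[
f(x)=\gamma_{i_1}\gamma_{i_2}\cdots\gamma_{i_l}.
\]
The expansion of $\omega$ is empty, and (1) follows from the definition of $D$.

Let $y$ have expansion $(i_1,\ldots,i_l)$. For $1\leq j\leq l$, the point $\gamma_{i_j}\cdots\gamma_{i_l}\omega=D^{j-1}(y)$ lies in the open set $V_{i_j}$. So
\[
U_y=\{x\in\Omega:\ \gamma_{i_j}\cdots\gamma_{i_l}x\in V_{i_j}\text{ for }1\leq j\leq l\}
\]
is a neighborhood of $\omega$. For $x\in U_y$, the expansion of $f(y)x$ begins with $(i_1,\ldots,i_l)$, and $D^l(f(y)x)=x$. It therefore consists of the expansion of $y$ followed by that of $x$. Hence $f(f(y)x)=f(y)f(x)$, which is (2).
\end{proof}

\end{document}
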